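\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\parskip \medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\FF{\mathcal{F}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Excited random walk on $\Z\times\Gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the phase diagram of the uniformly elliptic excited random walk on a strip, and more generally on a cylinder $\Z\times\Gamma$ with $\Gamma$ finite, when the cookies may push in either direction. Let $\delta$ be the mean total drift stored on a level. The walk is recurrent if and only if $|\delta|\le 1$. It has nonzero speed if and only if $|\delta|>2$, and it then satisfies the usual central limit theorem if and only if $|\delta|>4$. For $|\delta|<1$ its scaling limit is a Brownian motion perturbed at its extrema. On $\Z$ these results are known through a branching structure, which cycles destroy. Our proof adapts instead the method of martingales and walls that Kious, Schapira and Singh used for the once-reinforced random walk.

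\noindent MSC 2020 \emph{subject classifications:} 60K35, 60K37.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subsection{General overview}

The excited random walk (ERW) is a self-interacting walk introduced by Benjamini and Wilson \cite{BW}, and generalized by Zerner \cite{Zer05}. Each site holds a stack of transition probabilities, called cookies, and the walk uses the $i$-th of them on its $i$-th visit to the site.

On $\Z$ the behavior of the walk is governed by one number, the mean total drift $\delta$ of a stack. For cookies with nonnegative drift, Zerner \cite{Zer05} showed that recurrence holds exactly when $\delta\le 1$. Basdevant and Singh \cite{BS1,BS2} found that the speed is positive exactly when $\delta>2$, and that the displacement has order $n^{\delta/2}$ when $1<\delta<2$. Kosygina and Zerner \cite{KZ08} extended both criteria to bounded stacks with drifts of either sign, and proved a central limit theorem for $|\delta|>4$. Further limit laws were obtained by Kosygina and Mountford \cite{KM} and by Dolgopyat and Kosygina \cite{DK}. Except for the first one, all these results use the fact that the numbers of crossings of successive edges form a Markov chain, namely a branching process with migration. The survey \cite{KZ13} describes this theory and its open problems.

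On a strip this Markov property is lost, because the two sides of a cut influence each other through the places where the walk crosses it. Zerner \cite{Zer06} proved the recurrence criterion on strips when all drifts are nonnegative, and Dolgopyat \cite{Dol} identified the scaling limit for $\delta<1$ under the same restriction. Walks on $\Z$ with longer jumps present the same obstacle. For these, Davis and Peterson \cite{DP} proved the recurrence criterion, again for nonnegative drifts, and conjectured that the threshold for positive speed is still $\delta=2$. A sufficient condition for positive speed appears in \cite{CHN}. To our knowledge, no recurrence criterion was known on any strip for cookies of both signs, and the threshold for positive speed was unknown there even for nonnegative drifts. We settle both questions.

Our starting point is the work of Kious, Schapira and Singh \cite{KSS} on the once-reinforced random walk on $\Z\times\Gamma$, which builds on ideas of Vervoort \cite{Ver}. They avoid branching processes as follows. The horizontal coordinate becomes a martingale once the drift collected in new territory is subtracted. The presence of completely covered levels, called walls, allows one to estimate this drift in terms of the number of levels discovered. A gambler's ruin estimate follows.

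Two changes are needed to apply this scheme to the ERW. First, the walls of \cite{KSS} are produced by a large reinforcement parameter, and we have no such parameter. Indeed, a walk that escapes may leave most cookies uneaten, and the drift of those it eats is not determined by $\delta$. We show by a surgery on paths that a walk which \emph{comes back} has turned almost every visited level into a wall. Second, to exploit information on returning paths alone, we use a multiplicative martingale that vanishes on paths that go too far. Together these give gambler's ruin estimates which are precise enough to decide the critical cases $\delta=1,2,4$.

\subsection{Model and results}

Let $\Gamma$ be a finite set. For $v=(x,\gamma)\in\Z\times\Gamma$ we write $\bar v:=x$, and we call $\{x\}\times\Gamma$ the {\bf level} $x$. Let $G$ be a connected graph on $\Z\times\Gamma$ which is invariant under horizontal shifts. We assume that each level induces a connected subgraph, and that $|\bar v-\bar w|\le 1$ whenever $v\sim w$.

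Let $p$ be a shift-invariant transition kernel with $p(v,w)>0$ if and only if $v\sim w$. We assume that $p$ is centered, in the sense that it has a harmonic function of the form $\phi(x,\gamma)=x+\psi(\gamma)$. The main example is the simple random walk on the product of $\Z$ with a finite connected graph, for which $\phi(v)=\bar v$.

Fix $\kappa>0$ and a nonincreasing nonnegative sequence $(\beta_i)_{i\ge1}$ with $\sum_i i\beta_i<\infty$. An {\bf environment} $\omega$ assigns to each vertex $v$ and each $i\ge 1$ a probability measure $\omega_i(v,\cdot)$ on the neighbors of $v$, called a cookie, such that
\begin{equation}\label{env}
\omega_i(v,w)\ge\kappa\quad\text{and}\quad |\omega_i(v,w)-p(v,w)|\le\beta_i\qquad\text{for all }w\sim v.
\end{equation}
The usual model with at most $M$ cookies per site corresponds to $\beta_i=\mathbf 1\{i\le M\}$. The ERW started at $a$ is the process $(X_n)_{n\ge0}$ with $X_0=a$ and
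$$
\bP^\omega_a(X_{n+1}=w\mid\FF_n)=\omega_i(X_n,w),\qquad i=\#\{k\le n:\ X_k=X_n\},
$$
where $\FF_n=\sigma(X_0,\dots,X_n)$. We say that this step eats the $i$-th cookie at $X_n$.

We take $\omega$ random, with restrictions to the different levels that are i.i.d.\ up to the shift. We write $\bP_a$ for the average of $\bP_a^\omega$ over $\omega$, and simply $\bP$ when $a$ is a fixed vertex of level $0$. Finally, set
$$
d_i(v):=\sum_{w\sim v}\omega_i(v,w)\big(\phi(w)-\phi(v)\big),\qquad
\delta_z:=\sum_{\bar v=z}\sum_{i\ge1}d_i(v),\qquad \delta:=\E[\delta_0].
$$
No assumption is made on the signs of the drifts $d_i(v)$. We call the walk \emph{recurrent} if it visits every vertex infinitely often.

\begin{theorem}\label{theo1}
If $|\delta|\le1$, the walk is $\bP$-almost surely recurrent. If $\delta>1$, then $\bar X_n\to+\infty$ almost surely, and if $\delta<-1$, then $\bar X_n\to-\infty$ almost surely.
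\end{theorem}

The mirror image of the model is a model of the same kind, with $\delta$ replaced by $-\delta$. It is thus enough to describe the transient regime for $\delta>1$.

\begin{theorem}\label{theo2}
Assume that $\delta>1$. Then $\bar X_n/n$ converges $\bP$-almost surely to a constant $\mathbf v$, and the following hold.
\begin{enumerate}
\item[(i)] $\mathbf v>0$ if and only if $\delta>2$.
\item[(ii)] If $\delta\le2$, then $\log\bar X_n/\log n\to\delta/2$ almost surely.
\item[(iii)] If $\delta>4$, then $(\bar X_n-\mathbf vn)/\sqrt n$ converges in law under $\bP$ to a nondegenerate centered Gaussian variable. If $2<\delta\le4$, this sequence is not tight.
\end{enumerate}
\end{theorem}

Our last result concerns the recurrent regime. Let $B$ be a standard Brownian motion. By a theorem of Chaumont and Doney \cite{CD}, for $|\delta|<1$ the equation
\begin{equation}\label{pbm}
Y_t=B_t+\delta\sup_{s\le t}Y_s-\delta\inf_{s\le t}Y_s
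\end{equation}
has a pathwise unique continuous solution, and this solution is adapted to $B$.

\begin{theorem}\label{theo3}
Assume that $|\delta|<1$. There is $\sigma>0$, depending only on $p$, such that under $\bP$ the process $(\bar X_{\lfloor nt\rfloor}/(\sigma\sqrt n))_{t\ge0}$ converges in law to $Y$, uniformly on compact time intervals.
\end{theorem}

\begin{remark}
Consider an ERW on $\Z$ with i.i.d.\ stacks and steps in $\{\pm1,\dots,\pm R\}$, each step having probability at least $\kappa$. Take blocks of $R$ consecutive integers as levels, and let $\phi$ be the position divided by $R$. Then $\delta$ is the mean total drift per site. So Theorem \ref{theo2} confirms the threshold conjectured in \cite{DP} for this class, without any sign condition. It does not cover unbounded jumps, or cookies whose support differs from that of $p$.
\end{remark}

\begin{remark}
Some decay of the stacks is needed at criticality: already on $\Z$, an infinite stack with $\delta=1$ can give a transient walk \cite{Let}. We do not obtain the limit laws for $1\le|\delta|\le4$, which are known on $\Z$ for bounded stacks \cite{BS2,KM,DK}.
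\end{remark}

\subsection{Organization of the paper}

Section \ref{sec:fixed} contains estimates on the time spent on levels which hold in every environment. In Section \ref{sec:walls} we define walls and show that a returning excursion creates them almost everywhere. Section \ref{sec:gambler} combines this with a multiplicative martingale to estimate the height of such an excursion. Theorems \ref{theo1} and \ref{theo2} are proved in Section \ref{sec:proofs}, and Theorem \ref{theo3} in Section \ref{sec:recurrent}.

\section{Excited walks in a fixed environment}\label{sec:fixed}

\subsection{Notation}

The letters $c$ and $C$ denote positive constants which may change from line to line. They depend only on $G$, $p$, $\phi$, $\kappa$, $(\beta_i)$ and the law of $\omega$. We fix an integer $L\ge1$ such that $|\phi(v)-\bar v|\le L$ and $|\phi(w)-\phi(v)|\le L$ for all $v\sim w$. The hitting time of level $y$ is denoted by $H_y$. Letting $i\to\infty$ in \eqref{env} shows that $p(v,w)\ge\kappa$ for $v\sim w$, and therefore
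\begin{equation}\label{ratio}
e^{-\beta_i/\kappa}\le\frac{\omega_i(v,w)}{p(v,w)}\le e^{\beta_i/\kappa},\qquad |d_i(v)|\le C\beta_i .
\end{equation}
Let $D_n$ be the sum of the drifts of the cookies eaten in the first $n$ steps. As in \cite{Zer05},
$$
Z_n:=\phi(X_n)-\phi(X_0)-D_n
$$
is a martingale under $\bP_a^\omega$. Its increments are bounded by $2L$. We will also use four elementary facts.

\begin{enumerate}
\item[(F1)] After a finite stopping time, the walk is an ERW in the environment formed by the uneaten cookies. This environment still satisfies \eqref{env}, since $(\beta_i)$ is nonincreasing.
\item[(F2)] If $\omega$ and $\omega'$ differ at finitely many vertices, then $\bP_a^\omega$ and $\bP_a^{\omega'}$ are equivalent. Indeed, by \eqref{ratio} the ratio of the probabilities that they give to a finite path is bounded away from $0$ and $\infty$, uniformly in the path.
\item[(F3)] Almost surely, either the walk is recurrent, or $\bar X_n\to+\infty$, or $\bar X_n\to-\infty$. Indeed, if a vertex is visited infinitely often, then so are its neighbors.
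\item[(F4)] Given $\omega$, the walk can be built from independent {\bf instructions}. The $i$-th instruction at $v$ is a neighbor of $v$ with law $\omega_i(v,\cdot)$, and the walk follows it on its $i$-th visit to $v$.
\end{enumerate}

\begin{lemma}\label{lem:equiv}
Assume that $\bP(\bar X_n\to+\infty)>0$, or that $\bP_a(H_0=\infty)>0$ for some vertex $a$ of level $1$. Then $\bP_a(H_0=\infty)>0$ for every vertex $a$ of level $1$.
\end{lemma}

\begin{proof}
In the first case there is a finite path, ending at some vertex $a$ of level $1$, such that with positive probability the walk follows this path and avoids level $0$ afterwards. By (F1) and (F2) we get $\bP_a(H_0=\infty)>0$. From any other vertex of level $1$, the walk has positive probability to follow a given path to $a$ inside this level, and we apply (F1) and (F2) again.
\end{proof}

\subsection{Time spent on levels}

\begin{lemma}\label{lem:tanaka}
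Let $y\in\Z$, $n\ge1$ and $\bar a\le y+n$. Let $\ell$ be the time spent on level $y$ before $H_{y+n}$, and let $D^{(y)}$ be the total drift of the cookies eaten on levels larger than $y$ before $H_{y+n}$. In every environment,
\begin{equation}\label{tanaka}
c\,\E_a^\omega[\ell]+\E_a^\omega[D^{(y)}]\le n+C .
\end{equation}
In particular $\E_a^\omega[\ell]\le Cn$.
\end{lemma}

\begin{proof}
Since $\phi$ is not constant, level $y$ contains a vertex $v^*$ which has a neighbor $w$ with $\phi(w)>\phi(v^*)$. Set $f(v):=(\phi(v)-\phi(v^*))^+$, and consider the mean increment of $f$ in a step which eats the $i$-th cookie at $v$. It equals $0$ if $\bar v<y-3L$, and $d_i(v)$ if $\bar v>y+3L$. On the remaining levels it is at least $-C\beta_i$, because $f$ is subharmonic for $p$. At $v^*$ it is at least $c$. Up to time $H_{y+n}$ we have $0\le f\le n+2L$. Optional stopping thus gives \eqref{tanaka} with $\ell$ replaced by the number of visits to $v^*$ before $H_{y+n}$.

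From any vertex of level $y$, the walk reaches $v^*$ in fewer than $|\Gamma|$ steps, without leaving the level, with probability at least $\kappa^{|\Gamma|}$. So $\E^\omega_a[\ell]$ is at most $C$ times the mean number of visits to $v^*$, and \eqref{tanaka} follows. The last claim holds because $|D^{(y)}|\le Cn$.
\end{proof}

\begin{lemma}\label{lem:exit}
Let $\zeta_n$ be the first time at which $\bar X\notin\{1,\dots,n\}$.
\begin{enumerate}
\item[(a)] For all $\omega$, $a$, $n$ and $t$, we have $\bP_a^\omega(\zeta_n>t)\le2\exp(-ct/n^2)$.
\item[(b)] If $n$ is large enough, $\bar a=\lfloor n/2\rfloor$ and $\sum_{1\le\bar v\le n}\sum_i|d_i(v)|\le n/8$, then $\bP_a^\omega(\zeta_n>cn^2)\ge1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Summing the bound of Lemma \ref{lem:tanaka} over the levels gives $\E_a^\omega[\zeta_n]\le Cn^2$, uniformly in $\omega$ and $a$. Then (a) follows from Markov's inequality and (F1). Under the assumptions of (b) we have $|Z_{\zeta_n}|\ge\lfloor n/2\rfloor-2L-n/8\ge n/4$. Doob's inequality gives $\bP_a^\omega(\zeta_n\le t)\le64L^2t/n^2$.
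\end{proof}

\section{Walls}\label{sec:walls}

For $t\ge0$, we say that a level is a {\bf $t$-wall} at a given time if the walk has already left each of its vertices at least $t$ times. By \eqref{ratio}, the uneaten cookies of a $t$-wall have total absolute drift at most $Cr(t)$, where
\begin{equation}\label{rt}
r(t):=\sum_{i>t}\beta_i,\qquad\text{so that}\qquad \sum_{t=0}^\infty r(t)=\sum_{i\ge1}i\beta_i<\infty .
\end{equation}

An {\bf excursion} is a walk started on level $1$ and stopped at $\tau:=H_0$. Its {\bf height} is $S:=\sup_{n<\tau}\bar X_n$.

We will need the result of this section for a transformed walk as well, so we allow more general stacks. Let $b$ be a positive integer or $+\infty$. A family $q=(q_i(v,\cdot))$ of probability measures on the neighbors of the vertices $v$ is called {\bf $b$-elliptic} if
$$
q_i(v,w)\ge\kappa':=\kappa/3\qquad\text{for all $i\ge 1$ and all $v\sim w$ with $\bar v\le b$.}
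$$
In this section such a family is fixed, and $P$ denotes the law of the walk driven by $q$ and started at some vertex of level $1$. The constants do not depend on $q$ or $b$.

\begin{proposition}\label{prop:wall}
There is $\theta\in(0,1)$ with the following property. Let $n\ge1$, and let $I\subseteq[1,b]$ be a set of at most $n$ levels. Let $U$ be the number of $z\in I$ such that $z\le S$ and $z$ is not a $(\theta\log n)$-wall at time $\tau$. Then
$$
P\big(\tau<\infty,\ U>Cn^{1-\theta}\big)\le C\exp(-c\sqrt n).
$$
\end{proposition}

The proof uses two lemmas. The first says that a level which is visited often is very likely a wall. For $k\ge1$ let $t_k:=(\kappa'/2)^{|\Gamma|}k/|\Gamma|$. Build the walk from instructions as in (F4). Call a level {\bf $k$-regular} if, for all neighbors $v,w$ on this level and all integers $t\ge t_k$, at least $\kappa't/2$ of the first $t$ instructions at $v$ point to $w$.

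\begin{lemma}\label{lem:regular}
The events that the levels $z\le b$ are $k$-regular are independent, and each has probability at least $1-Ce^{-ck}$. If the walk has made at least $k$ steps from vertices of a $k$-regular level, and is currently outside this level, then the level is a $t_k$-wall.
\end{lemma}

\begin{proof}
The first claim follows from Hoeffding's inequality and a sum over $t$, $v$ and $w$. For the second, some vertex $v$ of the level has been left at least $k/|\Gamma|$ times. Every arrival at a vertex of the level has been followed by a departure. By induction on $j<|\Gamma|$, a vertex at distance $j$ from $v$ inside the level has therefore been left at least $(\kappa'/2)^jk/|\Gamma|\ge t_k$ times.
\end{proof}

The second lemma is the one that uses the return of the walk. For $z\ge2$, let $N_z$ be the number of steps from level $z-1$ to level $z$ before time $\tau$. Call level $z$ {\bf $k$-thin} if $2\le z\le b$ and $1\le N_z\le k$.

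\begin{lemma}\label{lem:thin}
Let $\eta:=(\kappa')^{k|\Gamma|}$. For every integer $j\ge0$,
$$
P(\tau<\infty,\text{ and more than $j$ levels are $k$-thin})\le(1-\eta)^j .
$$
\end{lemma}

\begin{proof}
For $j\ge1$, let $A_j$ be the set of finite excursions with at least $j$ thin levels. Given $\pi\in A_j$, let $z$ be its $j$-th thin level, counted from the left. The path $\pi$ makes $N_z\le k$ sojourns in the half-cylinder $\{\bar v\ge z\}$. The $m$-th sojourn starts at a vertex $a_m$ of level $z$, ends at a vertex $a'_m$ of level $z$, and is followed by a step to level $z-1$. Let $\pi'$ be the excursion obtained by replacing, for each $m$, this sojourn by a fixed shortest path from $a_m$ to $a_m'$ inside level $z$. The numbers $N_y$ with $y\le z$ are unchanged and $\pi'$ has height $z$. Hence $\pi'\in A_j\setminus A_{j+1}$, and $\pi'$ determines $z$.

Write $P(\pi)=P_-(\pi)P_+(\pi)$, where $P_-$ is the product of the transition probabilities of the steps made from levels smaller than $z$, and $P_+$ is the product over the other steps. The law of a step from $v$ depends only on the number of previous visits to $v$. Thus $P_-(\pi)=P_-(\pi')$. Moreover $P_+(\pi')\ge\eta$, since $\pi'$ makes at most $k|\Gamma|$ steps from level $z$.

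Now fix $\pi'$. Consider the walk in $\{\bar v\ge z\}$ which starts at $a_1$ and, after its $m$-th exit, restarts at $a_{m+1}$ with the unused instructions. The preimages $\pi$ of $\pi'$ correspond to disjoint outcomes of its first $N_z$ runs, and these outcomes have probabilities $P_+(\pi)$. So the sum of $P_+(\pi)$ over the preimages is at most $1$, and the sum of $P(\pi)$ is at most $P_-(\pi')\le P(\pi')/\eta$. Summing over $\pi'$ gives
$$
\eta\,P(A_j)\le P(A_j)-P(A_{j+1}),
$$
and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wall}]
By adjusting $C$ we may assume that $n$ is large. Take $k=\lfloor c_0\log n\rfloor$, with $c_0>0$ so small that $\eta\ge n^{-1/4}$. Then choose $\theta\le1/4$ so small that $t_k\ge\theta\log n$ and that each level $z\le b$ fails to be $k$-regular with probability at most $Cn^{-\theta}$.

On $\{\tau<\infty\}$, if $2\le z\le S\wedge b$ and level $z$ is not $k$-thin, then the walk has made more than $k$ steps from it. So by Lemma \ref{lem:regular},
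$$
U\le1+\#\{k\text{-thin levels}\}+\#\{z\in I:\ z\text{ is not $k$-regular}\}.
$$
By Lemma \ref{lem:thin}, the probability that $\tau<\infty$ and the second term exceeds $n^{3/4}$ is at most $Ce^{-\sqrt n}$. By Hoeffding's inequality, the third term exceeds $Cn^{1-\theta}+n^{3/4}$ with probability at most $e^{-2\sqrt n}$.
\end{proof}

\section{Gambler's ruin type estimates}\label{sec:gambler}

\subsection{A multiplicative martingale}

Fix a vertex $a$ of level $1$ and an integer $x\ge10L$. Set
$$
b:=x-3L,\qquad g(v):=(x-\phi(v))^+,\qquad \omega_ig(v):=\sum_w\omega_i(v,w)g(w).
$$
Since $g$ is subharmonic for $p$, \eqref{ratio} gives
\begin{equation}\label{subharm}
\omega_ig(v)\ge e^{-\beta_i/\kappa}g(v).
\end{equation}
To a step which eats the $i$-th cookie at $v$ we attach the factor $g(v)/\omega_ig(v)$, understood as $0$ if $g(v)=0$. Let $W_n$ be the product of the factors of the first $n$ steps. Then $W_ng(X_n)$ is a nonnegative martingale, which vanishes once $\phi(X_n)$ has reached $x$. On $\{\tau<\infty\}$ we write $W:=W_\tau$.

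Let $\bQ^\omega$ be the law of the excursion from $a$ driven by the transformed cookies
$$
q_i(v,w):=\frac{\omega_i(v,w)g(w)}{\omega_ig(v)} .
$$
This walk never visits $\{g=0\}$, so $q$ can be defined arbitrarily there. Let $\bQ$ be the average of $\bQ^\omega$ over $\omega$.

\begin{lemma}\label{lem:Q}
The family $q$ is $b$-elliptic. Under $\bQ^\omega$, almost surely $\tau<\infty$ and $S<x+L$. For every set $A$ of finite excursions,
\begin{equation}\label{change}
\bQ^\omega(A)=\E^\omega_a\Big[W\,\frac{g(X_\tau)}{g(a)};\,A\Big].
\end{equation}
Here the ratio $g(X_\tau)/g(a)$ lies in $[1/2,2]$ and is at most $1+C/x$.
\end{lemma}

\begin{proof}
If $\bar v\le b$, then $g(v)\ge2L$. So $g(w)\in[g(v)/2,3g(v)/2]$ for all $w\sim v$, and $q_i(v,w)\ge\kappa/3$. Formula \eqref{change} is obtained by multiplying the transition probabilities along a path. The bounds on $S$ and on the ratio follow from $|\phi(v)-\bar v|\le L$.

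By the minimum principle for the harmonic function $\phi$, each connected component of $\{g>0\}=\{\phi<x\}$ is infinite, hence unbounded to the left. So each of the finitely many vertices of positive level in $\{g>0\}$ is joined to level $0$ by a path in $\{g>0\}$. Along these paths the $q_i$ are bounded below uniformly in $i$. Thus $\tau<\infty$ almost surely.
\end{proof}

Thanks to the walls, $W$ is essentially a function of the height. Set
$$
\rho:=\delta\log\frac{x}{x-(S\wedge b)} .
$$

\begin{lemma}\label{lem:weight}
For all $x\ge10L$ and $t\ge0$,
$$
\bQ(\log W>\rho+t)\le Ce^{-ct^2}\qquad\text{and}\qquad
\bP_a(\tau<\infty,\ S\le b,\ \log W<\rho-t)\le Ce^{-ct^2}.
$$
\end{lemma}

\begin{proof}
If $\bar v\le b$, then $\omega_ig(v)=g(v)-d_i(v)$, with $|d_i(v)|\le g(v)/2$. Hence
\begin{equation}\label{factor}
\log\frac{g(v)}{\omega_ig(v)}=\frac{d_i(v)}{x-\bar v}+O\Big(\frac{\beta_i}{(x-\bar v)^2}\Big).
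\end{equation}
The error terms have a bounded sum over all $i$ and all such $v$. Only $4L$ levels larger than $b$ can meet $\{g>0\}$, and by \eqref{subharm} their factors contribute at most $C$ to $\log W$. Let $\lambda_z$ be the total absolute drift of the cookies of level $z$ which are uneaten at time $\tau$, and put
$$
\mathcal E_1:=\max_{1\le s\le b}\Big|\sum_{z=1}^s\frac{\delta_z-\delta}{x-z}\Big|,\qquad
\mathcal E_2:=\sum_{z=1}^{S\wedge b}\frac{\lambda_z}{x-z}.
$$
Since $\sum_{z=1}^s1/(x-z)=\log(x/(x-s))+O(1)$, every finite excursion satisfies
$$
\log W\le\rho+\mathcal E_1+\mathcal E_2+C,\qquad\text{and also}\qquad
\log W\ge\rho-\mathcal E_1-\mathcal E_2-C\quad\text{if }S\le b .
$$

The variable $\mathcal E_1$ depends only on $\omega$, which has the same law under $\bP_a$ and $\bQ$. The $\delta_z$ are i.i.d.\ and bounded, and $\sum_{z\le b}(x-z)^{-2}\le C$. By the maximal form of Hoeffding's inequality, $\mathcal E_1>t$ has probability at most $2e^{-ct^2}$.

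To bound $\mathcal E_2$, split the levels into the blocks $I_j:=\{1\le z\le b:\ 2^j\le x-z<2^{j+1}\}$, $j\ge0$. Each block contributes at most $C$ to $\mathcal E_2$. Proposition \ref{prop:wall} applies to both $\bP_a^\omega$ and $\bQ^\omega$, with $I=I_j$ and $n=2^j$. It shows that on $\{\tau<\infty\}$, outside an event of probability at most $C\exp(-c2^{j/2})$, the block $I_j$ contributes at most $C(r(\theta j\log2)+2^{-\theta j})$. This is summable in $j$ by \eqref{rt}. We use the first bound for $j<J$ and the second one for $j\ge J$. Under both laws, the event $\{\tau<\infty,\ \mathcal E_2>C(J+1)\}$ then has probability at most $C\exp(-c2^{J/2})\le Ce^{-cJ^2}$, which concludes the proof.
\end{proof}

\subsection{The height of a returning excursion}

The next proposition is our main estimate. On $\Z$, with bounded stacks, exact asymptotics for these probabilities were derived from branching processes in \cite{KZ14}.

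\begin{proposition}\label{prop:main}
Let $a$ be a vertex of level $1$.
\begin{enumerate}
\item[(a)] For every $\epsilon>0$ there is $C_\epsilon$ such that $\bP_a(\tau<\infty,\ S=s)\le C_\epsilon s^{-\delta+\epsilon}$ for all $s\ge1$.
\item[(b)] If $\bP_a(\tau=\infty)>0$, then $\delta>1$, and there is a constant $K$ such that for all large $n$,
$$
\bP_a(\tau<\infty,\ n\le S\le Kn)\ge c\,n^{1-\delta}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Write $f(s):=\bP_a(\tau<\infty,\ S=s)$.

(a) We may assume that $s\ge7L$. Take $x=s+3L$, so that $b=s$, and $e^\rho=(x/3L)^\delta$ on $\{S=s\}$. By \eqref{change} we have $\E_a[W;\tau<\infty]\le2$. Markov's inequality and Lemma \ref{lem:weight} give
$$
f(s)\le2e^t(x/3L)^{-\delta}+Ce^{-ct^2}.
$$
It remains to take $t=\epsilon\log s$.

(b) Let $\alpha:=\bP_a(\tau=\infty)$. We first show that under $\bQ$ a fixed part of the mass is carried by excursions whose height is of order $x$. Let $u\in(0,1/2)$. On $\{S<ux\}$, \eqref{factor} gives $\log W\le Cu$. So by \eqref{change},
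$$
\bQ(S<ux)\le e^{Cu}(1+C/x)(1-\alpha).
$$
We fix $u$ so small that this is at most $1-\alpha/2$ for all large $x$. By Lemma \ref{lem:weight} we can then fix $t$ such that $\bQ(S\ge ux,\ \log W\le\rho+t)\ge\alpha/4$ for all large $x$. Applying Lemma \ref{lem:Q} to this event, we obtain
$$
\sum_{ux\le s<x+L}f(s)\Big(\frac{x}{(x-s)\vee3L}\Big)^{\delta}\ \ge\ \frac{\alpha e^{-t}}8 .
$$
We sum this inequality over $N\le x<2N$. Only heights $s\in[uN,3N]$ appear. The fraction in parentheses is at least $1$. So the total coefficient of each $f(s)$ is at most $CN\log N$ if $\delta\le1$, and at most $CN^\delta$ if $\delta>1$. Therefore, for all large $N$,
$$
\bP_a(\tau<\infty,\ uN\le S\le3N)\ \ge\
\begin{cases}c/\log N&\text{if }\delta\le1,\\ cN^{1-\delta}&\text{if }\delta>1.\end{cases}
$$
The left-hand side is summable along $N=2^j$, since each value of $S$ is counted a bounded number of times. As $\sum_j1/j=\infty$, the case $\delta\le1$ is impossible. The choice $N=\lceil n/u\rceil$ gives the stated lower bound.
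\end{proof}

\subsection{Escape when $\delta>1$}

The converse to the first claim of Proposition \ref{prop:main}(b) follows the argument of Zerner \cite{Zer05}: a recurrent walk eats nearly all the drift that it passes, and this is incompatible with \eqref{tanaka} when $\delta>1$. Let $\lambda_z(n)$ be the total absolute drift of the cookies of level $z$ which are uneaten at time $n$.

\begin{lemma}\label{lem:eaten}
If the walk is $\bP$-almost surely recurrent, then $\sum_{z=1}^n\lambda_z(H_n)=o(n)$ almost surely.
\end{lemma}

\begin{proof}
Recurrence and Lemma \ref{lem:equiv} imply that $\bP_a(\tau=\infty)=0$ for all $a$ on level $1$. Fix $\epsilon>0$. Choose $k$ such that $r(t_k)\le\epsilon$ and each level is $k$-regular with probability at least $1-\epsilon$.

Given vertices $a_1,\dots,a_k$ of level $z\ge1$, run the walk from $a_1$ until it hits level $z-1$, then run it from $a_2$ with the unused instructions, and so on. By (F1) and (F2), all $k$ runs end almost surely. There are only $|\Gamma|^k$ choices of $a_1,\dots,a_k$. Hence there is $m$ such that, with probability at least $1-\epsilon$, for every choice all the runs end without hitting level $z+m$. Let $E_z$ be the event that this happens and that level $z$ is $k$-regular.

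The first $k$ sojourns of the actual walk in $\{\bar v\ge z\}$ are runs of this kind. So on $E_z$ the walk makes at least $k$ steps from level $z$ before $H_{z+m}$, and Lemma \ref{lem:regular} gives $\lambda_z(H_{z+m})\le C\epsilon$. The event $E_z$ depends only on the instructions on levels $z,\dots,z+m$. Under $\bP$ the sequence $(E_z)$ is thus stationary and finitely dependent, and $\bP(E_z)\ge1-2\epsilon$. By the law of large numbers, $\limsup_nn^{-1}\sum_{z=1}^n\lambda_z(H_n)\le C\epsilon$.
\end{proof}

\begin{proposition}\label{prop:escape}
If $\delta\le1$, then $\bP(\bar X_n\to+\infty)=0$. If $\delta>1$, then $\bP_a(\tau=\infty)>0$ for every vertex $a$ of level $1$.
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{lem:equiv} and Proposition \ref{prop:main}(b). Let $\delta>1$, and suppose that the second claim fails. Then $\bP(\bar X_n\to+\infty)=0$ by Lemma \ref{lem:equiv}. Also $\bP(\bar X_n\to-\infty)=0$, by the first claim applied to the mirror image. So the walk is recurrent, by (F3).

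Now apply Lemma \ref{lem:tanaka} with $y=0$. By Lemma \ref{lem:eaten}, $D^{(0)}=\delta_1+\dots+\delta_n+o(n)$ almost surely. Hence $\E[D^{(0)}]/n\to\delta$ by bounded convergence. This contradicts \eqref{tanaka}.
\end{proof}

\section{Proofs of Theorems \ref{theo1} and \ref{theo2}}\label{sec:proofs}

For $y\ge1$, the path up to time $H_y$ uses no cookie of the levels $z\ge y$. Consequently, under $\bP$:
\begin{enumerate}
\item[(F5)] On $\{H_y<\infty\}$ and given $\FF_{H_y}$, the path from time $H_y$ until its next visit to level $y-1$, shifted by $1-y$, is an excursion with law $\bP_a$, where $a$ is the shifted position at time $H_y$.
\end{enumerate}
When $\delta>1$, we set $\alpha:=\min_{\bar a=1}\bP_a(\tau=\infty)$, which is positive by Proposition \ref{prop:escape}.

\begin{proof}[{\bf Proof of Theorem \ref{theo1}}]
If $|\delta|\le1$, Proposition \ref{prop:escape} and its mirror image exclude both $\bar X_n\to+\infty$ and $\bar X_n\to-\infty$. So the walk is recurrent, by (F3).

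If $\delta>1$, then $\bar X_n\to-\infty$ is still excluded. Hence all the $H_y$, $y\ge1$, are finite. By (F3) and (F5), $\bP(\bar X_n\to+\infty\mid\FF_{H_y})\ge\alpha$ for every $y\ge 1$. L\'evy's zero-one law shows that this event has probability one. The case $\delta<-1$ is symmetric.
\end{proof}

For the rest of the section we assume that $\delta>1$. We use regeneration times, as in \cite{SZ,KZ08}. Fix $\gamma_0\in\Gamma$ such that $a_0:=(1,\gamma_0)$ has a neighbor on level $0$. Call $y\ge1$ a {\bf regeneration level} if $X_{H_y}=(y,\gamma_0)$ and $\bar X_n\ge y$ for all $n\ge H_y$. By ellipticity and (F5),
\begin{equation}\label{regen}
\bP(y+1\text{ is a regeneration level}\mid\FF_{H_y})\ge\kappa^{|\Gamma|}\alpha .
\end{equation}
Let $R_1<R_2<\cdots$ be the regeneration levels, and set $\Delta_i:=R_{i+1}-R_i$ and $T_i:=H_{R_{i+1}}-H_{R_i}$.

\begin{proposition}\label{prop:regen}
Almost surely there are infinitely many regeneration levels, and the pairs $(\Delta_i,T_i)_{i\ge1}$ are i.i.d. Moreover $\E[\Delta_1^s]<\infty$ for all $0<s<\delta$, and for all $\epsilon>0$ and all large $t$,
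\begin{equation}\label{tail}
c\,t^{-\delta/2}\le\bP(T_1>t)\le C_\epsilon t^{-\delta/2+\epsilon}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: the distance to the next regeneration level.} For $y\ge1$, let $V_y$ be the distance from $y$ to the first regeneration level in $[y,\infty)$. We claim that
\begin{equation}\label{gap}
\sup_{y\ge1}\E[V_y^s]<\infty\qquad\text{for }0<s<\delta-1 .
\end{equation}
Set $y_0:=y$, and define $y_{j+1}$ from $y_j$ as follows. If $X_{H_{y_j}}\ne(y_j,\gamma_0)$, let $y_{j+1}:=y_j+1$. If $X_{H_{y_j}}=(y_j,\gamma_0)$ and the walk later returns to level $y_j-1$, let $y_{j+1}$ be one plus the largest level reached before this return. Otherwise $y_j$ is a regeneration level, and we stop and set $J:=j$.

The time $H_{y_j}$, taken to be infinite when $j>J$, is a stopping time. By (F5) and \eqref{regen}, on $\{J\ge j\}$ we have $\bP(J\le j+1\mid\FF_{H_{y_j}})\ge c$. So $\bP(J\ge j)\le Ce^{-cj}$. By (F5) and Proposition \ref{prop:main}(a),
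$$
\E\big[(y_{j+1}-y_j)^s;\,J>j\big]\le C_s\,\bP(J\ge j).
$$
Since $V_y\le\sum_{j<J}(y_{j+1}-y_j)$, we get \eqref{gap} from Minkowski's inequality if $s\ge1$, and from the subadditivity of $t\mapsto t^s$ if $s<1$. In particular there are infinitely many regeneration levels.

\emph{Step 2: independence.} If $y$ is a regeneration level, the smaller regeneration levels can be read off the path up to time $H_y$. So $\{R_i=y\}$ is the intersection of $\{\bar X_n\ge y\text{ for all }n\ge H_y\}$ with an event of $\FF_{H_y}$ on which $X_{H_y}=(y,\gamma_0)$. By (F5), the shifted path after $H_{R_i}$ is independent of the path up to $H_{R_i}$, and has law $\bP_{a_0}(\,\cdot\mid\tau=\infty)$. Thus the pairs $(\Delta_i,T_i)$ are i.i.d.

\emph{Step 3: upper bounds.} Fix $0<s<\delta-1$ and an integer $m\ge1$. The averages $n^{-1}\sum_{y=1}^n(V_y\wedge m)^s$ converge almost surely. The limit is $m^s$ if $\E[\Delta_1]=\infty$, and otherwise it is
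$$
\frac1{\E[\Delta_1]}\,\E\Big[\sum_{j=0}^{\Delta_1-1}(j\wedge m)^s\Big].
$$
By \eqref{gap} and bounded convergence, this limit is bounded uniformly in $m$. Hence $\E[\Delta_1]<\infty$, and then $\E[\Delta_1^{1+s}]<\infty$. Next, Step 2 and Lemma \ref{lem:exit}(a) give
$$
\bP(T_1>t)\le\bP(\Delta_1>n)+\alpha^{-1}\bP_{a_0}(\zeta_n>t)\le C_sn^{-1-s}+C\exp(-ct/n^2).
$$
Taking $n=\lceil t^{1/2-\epsilon'}\rceil$, with $\epsilon'$ small and $s$ close to $\delta-1$, yields the upper bound in \eqref{tail}.

\emph{Step 4: the lower bound.} Fix a large $n$. For $y\ge1$, consider the excursion which starts at time $H_y$, as in (F5), and let $S$ be its height. Let $B_y$ be the event that the following three things happen.
\begin{enumerate}
\item The excursion returns to level $y-1$, and $n\le S\le Kn$. At the time of this return, all but $Cn^{1-\theta}$ of the levels $y,\dots,y+n-1$ are $(\theta\log n)$-walls.
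\item After this return, the walk needs more than $cn^2$ steps to reach level $y+S$.
\item Level $y+S+1$ is a regeneration level.
\end{enumerate}
By Propositions \ref{prop:main}(b) and \ref{prop:wall}, the first event has probability at least $cn^{1-\delta}-Ce^{-c\sqrt n}$. On this event, the absolute drift left on the levels $y,\dots,y+n-1$ is at most $Cn(r(\theta\log n)+n^{-\theta})\le n/8$. We apply Lemma \ref{lem:exit}(b) when the walk next hits level $y-1+\lfloor n/2\rfloor$, and find that the second event has conditional probability at least $1/2$. By \eqref{regen}, applied at time $H_{y+S}$, the third has conditional probability at least $c$. Therefore $\bP(B_y)\ge cn^{1-\delta}$.

On $B_y$, none of $y,\dots,y+S-1$ is a regeneration level. Let $R_{i+1}$, with $i\ge0$, be the first regeneration level in $[y,\infty)$. Then $0<R_{i+1}-y\le Kn+1$ and $i<y$. If $i\ge1$, then $T_i\ge H_{y+S}-H_y>cn^2$. Each index $i$ arises in this way from at most $Kn+1$ values of $y$. Summing over $y\le N$, we get
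$$
cn^{1-\delta}N\le(Kn+1)\big(1+N\,\bP(T_1>cn^2)\big).
$$
Letting $N\to\infty$ gives $\bP(T_1>cn^2)\ge cn^{-\delta}$, which is the lower bound in \eqref{tail}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{theo2}}]
Let $k(n):=\#\{i\ge1:\ H_{R_i}\le n\}$. For $n\ge H_{R_1}$,
\begin{equation}\label{sandwich}
R_{k(n)}\le\bar X_n<R_{k(n)+1}.
\end{equation}
Since $\E[\Delta_1]<\infty$, the law of large numbers gives $\bar X_n/n\to\mathbf v:=\E[\Delta_1]/\E[T_1]$ almost surely. By \eqref{tail}, $\E[T_1]$ is finite if and only if $\delta>2$. This proves (i).

Let $\delta\le2$. For $0<s<\delta/2$ we have $\E[T_1^s]<\infty$, so $H_{R_k}=o(k^{1/s})$ almost surely by the Marcinkiewicz--Zygmund law. Conversely, \eqref{tail} gives
$$
\bP\Big(\max_{i<k}T_i\le k^{2/\delta-\epsilon}\Big)\le\exp(-ck^{\epsilon\delta/2})
$$
for small $\epsilon>0$ and large $k$, and this is summable. Thus $H_{R_k}=k^{2/\delta+o(1)}$ and $k(n)=n^{\delta/2+o(1)}$ almost surely. With \eqref{sandwich}, this proves (ii).

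If $\delta>4$, then $\Delta_1$ and $T_1$ have finite variance. The central limit theorem for renewal-reward processes and \eqref{sandwich} give a Gaussian limit, with variance $\E[(\Delta_1-\mathbf vT_1)^2]/\E[T_1]$. This is positive, because $\Delta_1$ has a finite moment of order $\delta/2$ and $T_1$ does not.

Finally let $2<\delta\le4$. Then $\Delta_1$ has finite variance, so $(\bar X_n-k(n)\E[\Delta_1])/\sqrt n$ is tight, by \eqref{sandwich} and Kolmogorov's inequality. If $(\bar X_n-\mathbf vn)/\sqrt n$ were tight, then $(k(n)-n/\E[T_1])/\sqrt n$ would be tight. Since $\{k(n)\ge k\}=\{H_{R_k}\le n\}$, so would be $(H_{R_k}-k\E[T_1])/\sqrt k$. For sums of i.i.d.\ variables this requires a finite variance, whereas $\E[T_1^2]=\infty$ by \eqref{tail}.
\end{proof}

\section{Scaling limit in the recurrent regime}\label{sec:recurrent}

Once recurrence is known, we can follow the martingale approach of \cite{Dol,DK}.

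\begin{proof}[{\bf Proof of Theorem \ref{theo3}}]
By symmetry we may assume that $0\le\delta<1$. Let $X_n^+$ and $X_n^-$ be the largest and smallest levels visited up to time $n$, and let $A_n:=X_n^+-X_n^-$. By Theorem \ref{theo1} the walk is recurrent. Lemma \ref{lem:eaten}, its mirror image, and the law of large numbers for $(\delta_z)$ give $D_n=\delta A_n+o(A_n)$. Hence, almost surely,
\begin{equation}\label{decomp}
\bar X_n=Z_n+\delta A_n+\xi_n,\qquad\text{with}\qquad\xi_n^*:=\max_{k\le n}|\xi_k|=o(A_n).
\end{equation}

Let $j\le k\le n$, and set $w:=\max_{j\le i\le k}|Z_i-Z_j|+2\xi_n^*$. For $j\le i\le k$, \eqref{decomp} yields
$$
-w\le\bar X_i-\bar X_j\le w+\delta(A_k-A_j).
$$
So $X_j^--X_k^-\le w$ and $X_k^+-X_j^+\le w+\delta(A_k-A_j)$. Adding these, we obtain
\begin{equation}\label{modulus}
A_k-A_j\le\frac2{1-\delta}\Big(\max_{j\le i\le k}|Z_i-Z_j|+2\xi_n^*\Big).
\end{equation}
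With $j=0$ and $k=n$, this and Doob's inequality show that $A_n/\sqrt n$ is tight. In particular $\xi_n^*/\sqrt n\to0$ in probability.

We next compute the bracket of $Z$. The function $s(v):=\sum_{v'}p(v,v')(\phi(v')-\phi(v))^2$ depends only on the coordinate of $v$ in $\Gamma$. The kernel $p$ projects to an irreducible chain on $\Gamma$. Let $\sigma^2>0$ be the mean of $s$ under its stationary law. Then $s-\sigma^2=h-ph$ for some function $h$ on $\Gamma$. The numbers $\beta_i$ attached to the cookies eaten up to time $n$ sum to $O(A_n+1)$. Therefore
$$
\langle Z\rangle_n-\sigma^2n=\sum_{k<n}(h-ph)(X_k)+O(A_n+1).
$$
For the same reason, the last sum differs by $O(A_n+1)$ from a martingale with bounded increments. Thus $\langle Z\rangle_n/n\to\sigma^2$ in probability. By the martingale functional central limit theorem, $Z_{\lfloor nt\rfloor}/(\sigma\sqrt n)$ converges in law to a standard Brownian motion.

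By \eqref{decomp} and \eqref{modulus}, the pair $(Z_{\lfloor nt\rfloor},\bar X_{\lfloor nt\rfloor})/(\sigma\sqrt n)$ is then tight, and every limit point $(B,Y)$ is continuous and satisfies \eqref{pbm}. The process $Z$ is a martingale for the filtration generated by $\omega$ and the walk, and after rescaling it is bounded in $L^2$ at each time. So $B$ is a Brownian motion for the filtration generated by $(B,Y)$. Pathwise uniqueness for \eqref{pbm} identifies the law of $Y$.
\end{proof}

\end{document}
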